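\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
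\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theo-intro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Affine Hecke algebras of arbitrary type and quiver Hecke algebras\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the characteristics in which the Brundan--Kleshchev isomorphism extends to the affine Hecke algebra of an arbitrary root datum, with arbitrary parameters. The completions of this algebra at its central characters are all isomorphic to the completions of the associated $\Z$-graded quiver Hecke algebras if and only if the characteristic is zero or pretty good for the root datum. The same condition is equivalent to the existence of gradings compatible with the commutative subalgebra. When it holds we obtain an isomorphism of cyclotomic quotients, which contains the theorem of Poulain d'Andecy and Walker for type $D$. Their theorem is false in characteristic 2, and in type $D_n$ with $n\geq4$ we exhibit a completion which is not Morita equivalent to the completion of any graded algebra with finite-dimensional components and degrees bounded below.
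\end{abstract}

\section{Introduction}

Quiver Hecke algebras are the $\Z$-graded algebras by which Khovanov and Lauda \cite{KL} and Rouquier \cite{Rou} categorified quantum groups. By a theorem of Brundan and Kleshchev \cite{BK}, and of Rouquier, they also describe the affine Hecke algebra of $GL_n$ and its cyclotomic quotients. The theorem holds over every field, and it provides gradings which are invisible in the usual presentations.

\vskip .2cm
Analogous graded algebras for types $B$ and $D$ appeared in \cite{VV,SVV}. Poulain d'Andecy and Walker removed the restrictions on eigenvalues made there, and proved isomorphism theorems for cyclotomic quotients in type $B$ \cite{PW1} and in type $D$ \cite{PW2}. Morita equivalences were deduced in \cite{PR}. Here the field is required to have characteristic different from 2.

For other root systems, Denomme \cite{Den} gave presentations by idempotents and intertwiners, which are graded for degenerate affine Hecke algebras. Kong and Li \cite{KoL} recently described cyclotomic quotients of non-degenerate affine Hecke algebras of all types, over any field, by presentations which are not graded. Over $\mathbb{C}$, graded algebras for arbitrary root systems were studied by Sauter \cite{Sa} and Liu \cite{Liu}, and Li \cite{Li} compares the graded and ungraded cyclotomic quotients by means of the exponential.

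\vskip .2cm
One would like the graded isomorphism to hold for all root data and all fields. The purpose of this paper is to show that it does not, and to find its exact range. Let $H$ be an affine Hecke algebra and $A$ its commutative subalgebra of Laurent polynomials. A central character is given by a Weyl group orbit $\beta$ in a torus. We write $\hH^\beta$ and $\hA$ for the completions at this character, and $\hV^\beta$ for the completion of the graded quiver Hecke algebra $V^\beta$ attached to $\beta$. The algebra $V^\beta$ is defined over $\Z$.

\begin{theo-intro}
Fix a root datum, an algebraically closed field $K$ of characteristic $\ell\geq0$ and arbitrary parameters in $K^\times$. The following are equivalent.
\begin{itemize}
\item[\emph{(a)}] The characteristic $\ell$ is pretty good for the root datum (Definition \ref{def-pg}).
\item[\emph{(b)}] For every orbit $\beta$, the $K$-algebras $\hH^\beta$ and $\hV^\beta$ are isomorphic.
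\item[\emph{(c)}] For every orbit $\beta$, the algebra $\hH^\beta$ has a grading for which $\hA$ is homogeneous.
\end{itemize}
Moreover, \emph{(a)} implies \emph{(b)} and \emph{(c)} over any field.
\end{theo-intro}

This is the combination of Theorems \ref{thm-iso}, \ref{thm-nograding} and \ref{thm-noiso}. No compatibility of any kind is required of the isomorphism in (b). In pretty good characteristic the isomorphism descends to cyclotomic quotients (Theorem \ref{thm-cyc}). This recovers the main theorem of \cite{PW2} and puts a grading on the algebras of \cite{KoL}. In the other characteristics, the isomorphism of cyclotomic quotients fails for some orbit as soon as the multiplicities are large (Corollary \ref{cor-cyc}).

\vskip .2cm
The direct implication rests on a substitute for the logarithm which commutes with the Weyl group. Comparing completed Hecke algebras by such a change of variables is an old idea \cite{Lu,Rou,We}. Equivariant logarithms were constructed in very good characteristic by Achar and Riche \cite[Proposition 5.5]{AR}, for a different purpose; see also the pseudo-logarithms of \cite{BR}. We give an elementary construction valid in all pretty good characteristics. The main new results are the two converses. The first comes from Hilbert's Theorem 90 for a wildly ramified extension. The second comes from families of modules of small dimension and from the direct summand theorem.

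\vskip .2cm
Finally, we return to the algebras of type $D_n$ of \cite{PW2}. In characteristic 2, for $n\geq4$ and every $q\neq1$, some $\hH^\beta$ has no grading at all, even up to Morita equivalence (Theorem \ref{thm-D}). So no other choice of graded algebra can repair the theorem there. In small rank, gradings for which $\hA$ is not homogeneous can exist outside pretty good characteristic (Remark \ref{rem-dihedral}), and we do not classify them.

\paragraph{Notation.} The field $K$ has characteristic $\ell\geq0$. From Section \ref{sec-conv} on, it is algebraically closed and $\ell>0$. Isomorphisms and Morita equivalences are $K$-linear. A \emph{grading} of a complete algebra $B$ is an identification of $B$ with the completion $\prod_kB_k$ of a $\Z$-graded algebra whose components $B_k$ are finite-dimensional and vanish for $k\ll0$. A subspace is \emph{homogeneous} if it is the product of its intersections with the $B_k$.

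\paragraph{Organisation of the paper.} Section \ref{sec-H} fixes the conventions on affine Hecke algebras. The algebras $V^\beta$ and their bases are the subject of Section \ref{sec-V}. Section \ref{sec-iso} constructs the logarithms and the isomorphisms. The converses are proved in Section \ref{sec-conv}, and Section \ref{sec-D} treats type $D$ in characteristic 2.

\section{Affine Hecke algebras of arbitrary type}\label{sec-H}

\subsection{Root datum}

Let $(L,R,L^\vee,R^\vee)$ be a reduced root datum, with simple roots $\Delta$ and Weyl group $W$. A subset $J\subset\Delta$ defines a parabolic subsystem $R_J$ and a subgroup $W_J$. We put $L_K:=K\otimes L$ and $L_K^\vee:=K\otimes L^\vee$. The \emph{bad} primes are 2 if $R$ has a component not of type $A$, 3 if it has an exceptional component, and 5 if it has a component $E_8$.

\begin{definition}[{\cite[Definition 2.11, Lemma 2.12(a)]{He}}]\label{def-pg}
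The characteristic $\ell$ is \emph{pretty good} if $\ell=0$, or if $\ell$ is not bad and the groups $L/\Z R$ and $L^\vee/\Z R^\vee$ have no $\ell$-torsion.
\end{definition}

Every $\ell$ is pretty good for $GL_n$. For $SL_n$ the condition is $\ell\nmid n$, and for types $B_n$, $C_n$, $D_n$ with the lattice $L=\bigoplus_i\Z\eps_i$ it is $\ell\neq2$.

\subsection{The affine Hecke algebra and its completions}

Let $A=K[L]$, with basis $X^x$, $x\in L$, and let $Z=A^W$. The parameters are two $W$-invariant maps $\alpha\mapsto q_\alpha$ and $\alpha\mapsto q_\alpha^*$ from $R$ to $K^\times$, with $q^*_\alpha=q_\alpha$ unless $\alpha^\vee\in2L^\vee$. Set
\[c_\alpha(z):=q_\alpha^{-1}\,\frac{(1-q_\alpha q_\alpha^*z^{-1})\,(1+q_\alpha (q_\alpha^*)^{-1}z^{-1})}{1-z^{-2}}\,,\qquad c_\alpha:=c_\alpha(X^\alpha)\ .\]
If $q_\alpha^*=q_\alpha$ then $c_\alpha(z)=q_\alpha^{-1}(z-q_\alpha^2)/(z-1)$. The algebra $H$ is generated by $A$ and elements $g_\alpha$, $\alpha\in\Delta$, subject to the braid relations and to
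\begin{equation}\label{rel-H}
(g_\alpha-q_\alpha)(g_\alpha+q_\alpha^{-1})=0\,,\qquad g_\alpha f-s_\alpha(f)g_\alpha=(q_\alpha-c_\alpha)(f-s_\alpha(f))\quad(f\in A)\ .
\end{equation}
We use the following standard facts \cite{Lu}. The elements $g_w$, $w\in W$, form a basis of $H$ over $A$. The centre of $H$ is $Z$. The formula
\begin{equation}\label{emb}
g_\alpha=q_\alpha+c_\alpha(s_\alpha-1)
\end{equation}
embeds $H$ in $\Frac(A)\rtimes W$, and $H$ preserves $A$ inside $\Frac(A)$.

\paragraph{Completions.} Let $\cO$ be the completion of $K[L]$ at its augmentation ideal and $\fm$ its maximal ideal. We write $E^x$ for the monomials in $\cO$. The map $x\mapsto E^x-1$ identifies $L_K$ with $\fm/\fm^2$.

Let $\beta$ be a $W$-orbit in $\Hom(L,K^\times)$, and let $W_t$ be the stabiliser of $t\in\beta$. Let $\hZ$ be the completion of $Z$ at the maximal ideal defined by $\beta$, and $\fz$ the maximal ideal of $\hZ$. Then
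\[\hA:=\hZ\otimes_ZA=\bigoplus_{t\in\beta}\cO e(t)\,,\qquad X^xe(t)=t(x)E^xe(t)\,,\qquad w(fe(t))=w(f)e(wt)\ ,\]
where the $e(t)$ are orthogonal idempotents. We set $\hH^\beta:=\hZ\otimes_ZH=\bigoplus_w\hA g_w$. If $\cF$ is the total ring of fractions of $\hA$, then $\hH^\beta$ is an order in $\cF\rtimes W=\End_{\cF^W}(\cF)$, a matrix algebra of size $|W|$. In particular it is a prime ring. Its centre is $\hZ\cong\cO^{W_t}$, a normal domain of dimension $\rk L$.

\paragraph{Weights.} Let $C\subset K^\times$ be the finite set formed by $\pm1$, the zeros of the functions $c_\alpha(z)$ and their inverses. Let $\Omega\supset K$ be an algebraically closed field and $N$ a finite-dimensional $\Omega\otimes H$-module. For $u\in\Hom(L,\Omega^\times)$ we denote by $N_u$ the generalised eigenspace of $A$, and call $u$ a \emph{weight} if $N_u\neq0$.

\begin{lemma}\label{lem-weights}
If $\alpha\in\Delta$ and $u(\alpha)\notin C$, then $s_\alpha u\neq u$ and $\dim N_{s_\alpha u}=\dim N_u$.
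\end{lemma}
\begin{proof}
The equality $s_\alpha u=u$ would give $u(\alpha)^2=1$. By (\ref{emb}), the element $\tau=(1-X^{-2\alpha})c_\alpha s_\alpha$ lies in $H$. It maps $N_u$ to $N_{s_\alpha u}$ and back, and $\tau^2=(1-X^{-2\alpha})(1-X^{2\alpha})c_\alpha c_{-\alpha}$ is invertible on both spaces.
\end{proof}

\section{Generalisations of quiver Hecke algebras}\label{sec-V}

For $\gamma\in R$ and $t\in\beta$, let $d_\gamma(t)$ be the order of vanishing of $c_\gamma(z)$ at $z=t(\gamma)$, where every pole counts as $-1$. A pole is simple unless $\ell=2$, $\gamma^\vee\in2L^\vee$ and $t(\gamma)=1$. For a single parameter $q$ with $q^2\neq1$, the value of $d_\gamma(t)$ is $-1$ if $t(\gamma)=1$, is $1$ if $t(\gamma)=q^2$, and is $0$ otherwise. In general
\begin{equation}\label{cond-d}
d_{w\gamma}(wt)=d_\gamma(t)\,,\qquad\text{and}\qquad d_\gamma(t)=-1\ \Longrightarrow\ s_\gamma t=t\ .
\end{equation}
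In this section we use only that $\beta$ is a finite $W$-set and that the integers $d_\gamma(t)\geq-1$ satisfy (\ref{cond-d}).

Let $S_\Z$ be the symmetric algebra of $L$, with generators $y_x$ depending additively on $x\in L$.

\begin{definition}
The ring $V_\Z^\beta$ is the subring of $\bigl(\bigoplus_{t\in\beta}\Frac(S_\Z)e(t)\bigr)\rtimes W$ generated by $S_\Z$, the idempotents $e(t)$ and the elements $\psi_\alpha$, $\alpha\in\Delta$, given by
\[e(t)\psi_\alpha=\begin{cases}e(t)\,y_\alpha^{-1}(1-s_\alpha)&\text{if }d_\alpha(t)=-1\,,\\ e(t)\,y_\alpha^{d_\alpha(t)}s_\alpha&\text{if }d_\alpha(t)\geq0\,.\end{cases}\]
The \emph{quiver Hecke algebra} is $V^\beta:=K\otimes V_\Z^\beta$.
\end{definition}

It is $\Z$-graded by
\[\deg e(t)=0\,,\qquad\deg y_x=2\,,\qquad\deg e(t)\psi_\alpha=d_\alpha(t)+d_{-\alpha}(t)\ .\]
Indeed, for a homogeneous fraction $f$, give $e(t)fw$ the degree $\deg f+h(w^{-1}t)-h(t)$, where $h(t)=\sum_{\gamma>0}d_\gamma(t)$. The definition also gives $e(t)\psi_\alpha=\psi_\alpha e(s_\alpha t)$ and
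\begin{align}
e(t)(\psi_\alpha y_x-y_{s_\alpha x}\psi_\alpha)&=\begin{cases}\la x,\alpha^\vee\ra\, e(t)&\text{if }d_\alpha(t)=-1\,,\\0&\text{otherwise,}\end{cases}\label{rel-V1}\\
e(t)\psi_\alpha^2&=\begin{cases}0&\text{if }d_\alpha(t)=-1\,,\\ Q_{\alpha,t}(y_\alpha)\,e(t)&\text{otherwise,}\end{cases}\label{rel-V2}
\end{align}
where $Q_{\alpha,t}(z)=z^{d_\alpha(t)}(-z)^{d_{-\alpha}(t)}$.

\paragraph{Bases of $V^\beta$.} Choose a reduced expression of each $w\in W$, and let $\psi_w$ be the corresponding product. Analogues over $\mathbb{C}$ of the next theorem are in \cite{Sa,Liu,Li}. We need it over $\Z$, and we use the residue conditions of Ginzburg, Kapranov and Vasserot \cite{GKV}.

\begin{theorem}[Basis Theorem]\label{thm-basis}
The elements $e(t)\psi_w$, for $t\in\beta$ and $w\in W$, form a basis of $V_\Z^\beta$ as a left $S_\Z$-module. Moreover, if $e(t)\sum_wa_ww$ lies in $V_\Z^\beta$, then each $a_w$ has a denominator dividing the product of the $y_\gamma$ with $\gamma>0$ and $d_\gamma(t)=-1$.
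\end{theorem}
\begin{proof}
Fix $t$. For $\rho\in R$, put $(b_\rho,\delta_\rho)=(-y_\rho^{-1},1)$ if $d_\rho(t)=-1$, and $(b_\rho,\delta_\rho)=(y_\rho^{d_\rho(t)},0)$ otherwise. Right multiplication by $\psi_\alpha$ replaces the coefficients $a_w$ of $e(t)\sum a_ww$ by
\begin{equation}\label{rightmult}
a'_w=b_{-w\alpha}\,a_{ws_\alpha}-\delta_{w\alpha}\,b_{w\alpha}\,a_w\ .
\end{equation}
By induction on the length,
\begin{equation}\label{triang}
e(t)\psi_w=e(t)\Bigl(\prod_{\gamma>0,\ w^{-1}\gamma<0}b_\gamma\Bigr)w+\text{terms in elements shorter than }w\ .
\end{equation}
This gives the linear independence.

Let $S_0$ be the symmetric algebra of $\Z R$, and $V_0$ the ring generated by $S_0$, the idempotents and the $\psi_\alpha$. By (\ref{rel-V1}) we have $V_\Z^\beta=S_\Z V_0$, so we may work with $V_0$ over $S_0$. The $y_\gamma$, $\gamma>0$, are pairwise non-associate primes of $S_0$. Let $v_\gamma$ be the corresponding valuations. Let $M$ be the left $S_0$-module of all $e(t)\sum a_ww$ whose coefficients lie in $S_0[y_\gamma^{-1}:\gamma>0]$ and satisfy, for all $\gamma>0$ and all $w$:
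\begin{itemize}
\item if $d_\gamma(t)\geq0$, then $v_\gamma(a_w)\geq0$, and $v_\gamma(a_w)\geq d_\gamma(t)$ when $w^{-1}\gamma<0$;
\item if $d_\gamma(t)=-1$, then $v_\gamma(a_w)\geq-1$ and $v_\gamma(a_w+a_{s_\gamma w})\geq0$.
\end{itemize}
We claim that $MV_0\subset M$. For $S_0$ and the idempotents, this holds because $s_\gamma$ acts trivially modulo $y_\gamma$ and fixes $t$ in the second case. For $\psi_\alpha$ we use (\ref{rightmult}).

Suppose that $w\alpha\neq\pm\gamma$. Then $b_{\pm w\alpha}$ are units for $v_\gamma$, and the roots $w^{-1}\gamma$ and $s_\alpha w^{-1}\gamma$ have the same sign. This settles the first case. In the second case, (\ref{cond-d}) gives $b_{s_\gamma\rho}=s_\gamma(b_\rho)\equiv b_\rho$ modulo $y_\gamma$ and $\delta_{s_\gamma\rho}=\delta_\rho$ for $\rho=\pm w\alpha$, so the conditions are preserved.

Suppose that $w\alpha=\pm\gamma$. In the first case $a'_w=b_{-w\alpha}a_{ws_\alpha}$ has non-negative valuation, and $w^{-1}\gamma<0$ means that $b_{-w\alpha}=y_\gamma^{d_\gamma(t)}$. In the second case $ws_\alpha=s_\gamma w$ and $a'_w=(a_w+a_{s_\gamma w})/y_{w\alpha}=-a'_{s_\gamma w}$. The claim follows. Hence $e(t)V_0\subset M$, which proves the assertion on denominators.

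Now take a non-zero element of $M$, and $w$ of maximal length with $a_w\neq0$. If $\gamma>0$ and $w^{-1}\gamma>0$ then $s_\gamma w$ is longer than $w$, so $v_\gamma(a_w)\geq0$ in both cases. If $w^{-1}\gamma<0$ then $v_\gamma(a_w)\geq d_\gamma(t)$. So $a_w$ is an $S_0$-multiple of the leading coefficient in (\ref{triang}). Subtracting and repeating, we see that the $e(t)\psi_w$ span $M$.
\end{proof}

\begin{remark}\label{rem-pres}
Let $\alpha\neq\alpha'$ be simple roots and $J=\{\alpha,\alpha'\}$. The two sides of the braid relation for $\psi_\alpha,\psi_{\alpha'}$ have the same leading term. By the proof above, applied to $R_J$, the product of $e(t)$ with their difference is a unique $\Z[y_\alpha,y_{\alpha'}]$-combination of the $e(t)\psi_w$, with $w\in W_J$ not the longest element. Together with the preceding relations and those of $\bigoplus_tS_\Z e(t)$, these give a presentation of $V^\beta$, since they allow one to rewrite any word in the basis.

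For type $A_1\times A_1$ the difference is zero. For type $A_2$, expanding both products gives
\[e(t)(\psi_\alpha\psi_{\alpha'}\psi_\alpha-\psi_{\alpha'}\psi_\alpha\psi_{\alpha'})=\frac{Q_{\alpha,t}(y_\alpha)-Q_{\alpha,t}(-y_{\alpha'})}{y_\alpha+y_{\alpha'}}\,e(t)\]
if $d_{\alpha+\alpha'}(t)=-1$ and $d_\alpha(t)\geq0$, and zero otherwise. In type $D_n$, with $L=\bigoplus\Z\eps_i$ and $q^2\neq1$, these are the defining relations of the algebra $W^{\beta}_{\boldsymbol\lambda}$ of \cite{PW2}.\hfill$\triangle$
\end{remark}

Put $S=K\otimes S_\Z$, let $\hS$ be its completion, and let $\hP=\bigoplus_t\hS e(t)$. The completion of $V^\beta$ is $\hV^\beta=\bigoplus_w\hP\psi_w$. Since $V_\Z^\beta$ preserves $\bigoplus_tS_\Z e(t)$, the algebra $\hV^\beta$ acts on $\hP$. This is its \emph{polynomial representation}.

\section{Cyclotomic quotients of $H$ and $V^\beta$}\label{sec-iso}

\subsection{Logarithms}

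\begin{definition}
A \emph{logarithm} is an additive map $\xi:L\to\fm$ such that $\xi(x)\equiv E^x-1$ modulo $\fm^2$. It is \emph{adapted} to $x\in L$ if $\xi(x)$ is the product of $E^x-1$ by a unit.
\end{definition}

A logarithm defines an isomorphism $\hS\to\cO$, $y_x\mapsto\xi(x)$.

\begin{proposition}\label{prop-log}
\emph{(i)} If $\ell$ is pretty good, there is a $W$-equivariant logarithm, and every such logarithm is adapted to all the roots.

\emph{(ii)} Let $\Pi\subset L$ be finite. For $\ell$ outside a finite set of primes, depending only on the root datum and on $\Pi$, there is a $W$-equivariant logarithm adapted to the elements of $\Pi$.
\end{proposition}
\begin{proof}
If $\ell=0$ then $\xi(x)=\log E^x$ is equivariant and adapted to every $x$. Let $\Lambda$ be the localisation of $\Z$ at $(\ell)$. The element $E^x$ makes sense for $x\in L_\Lambda:=\Lambda\otimes L$, because $1+\fm$ is uniquely divisible by the integers prime to $\ell$.

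(i) Let $\ell>0$. Choose $J\subset\Delta$ as follows. Take all of a component of type $A$, a subdiagram $A_{n-1}$ in a component $B_n$, $C_n$, $D_n$ or $E_n$, and nothing in $F_4$ or $G_2$. The corresponding indices of Weyl groups are $1$, a power of $2$, $72$, $576$, $17280$, $1152$ and $12$. Only bad primes divide them, so $[W:W_J]$ is prime to $\ell$.

By hypothesis, $\Delta$ is part of a basis of $L_\Lambda$, and $\Delta^\vee$ is part of a basis of $L_\Lambda^\vee$. Let $\alpha_{i,1},\dots,\alpha_{i,n_i-1}$ be the $i$-th component of $J$, in the usual order. Choose $\omega_{i,1}\in L_\Lambda$ pairing to $1$ with $\alpha_{i,1}^\vee$ and to $0$ with the rest of $J^\vee$, and put $\omega_{i,a+1}=\omega_{i,a}-\alpha_{i,a}$. The reflection in $\alpha_{i,a}$ exchanges $\omega_{i,a}$ and $\omega_{i,a+1}$ and fixes the other $\omega$'s. Define $\eta_{i,a}\in L^\vee_\Lambda$ dually. The map
\[r(x):=x-\sum_{i,a}\la x,\eta_{i,a}\ra\,\omega_{i,a}\]
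is $W_J$-equivariant, and $r(x)$ pairs to zero with $J^\vee$. So it takes its values in $L_\Lambda^{W_J}$ and is $W_J$-invariant. Write $r(x)=\sum_jr_j(x)x_j$ in a basis $(x_j)$ of $L_\Lambda^{W_J}$. Then
\[\xi_J(x):=\sum_{i,a}\la x,\eta_{i,a}\ra(E^{\omega_{i,a}}-1)+\sum_jr_j(x)(E^{x_j}-1)\]
is a $W_J$-equivariant logarithm. The average of the $w\xi_Jw^{-1}$ over $W/W_J$ is a $W$-equivariant one.

Let $\xi$ be equivariant and $\gamma\in R$. There is $x\in L_\Lambda$ with $\la x,\gamma^\vee\ra=1$. Then $\xi(\gamma)=(1-s_\gamma)\xi(x)$ is a multiple of $E^\gamma-1$. The factor is a unit, since both elements have the same non-zero image in $\fm/\fm^2$.

(ii) Let $B$ be the local ring of $\Q[L]$ at the augmentation ideal. Consider the linear equations $\xi(x)=v_x(E^x-1)$, $x\in W\Pi$, in the unknowns $\xi\in\Hom(L,B)$ and $v_x\in B$. The usual logarithm gives a solution over the completion of $B$, with $v_x\equiv1$ modulo $\fm$. Completion is flat, so some solution over $B$ is congruent to it modulo $\fm^2$. Average this solution over $W$. It involves finitely many fractions whose denominators have non-zero augmentation, so it can be reduced modulo almost every prime.
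\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{thm-iso}
Let $t\in\beta$, and let $\xi$ be a $W_t$-equivariant logarithm adapted to all roots $\gamma$ with $d_\gamma(t)\neq0$. Put $\xi_{wt}:=w\xi w^{-1}$. Then $y_xe(u)\mapsto\xi_u(x)e(u)$ defines an isomorphism $\hP\to\hA$ which extends to an isomorphism
\[\Theta\ :\ \hV^\beta\longrightarrow\hH^\beta\ .\]
In particular, if $\ell$ is pretty good, such an isomorphism exists for every $\beta$.
\end{theorem}
\begin{proof}
The $\xi_u$, $u\in\beta$, are well defined, and the isomorphism $\hP\to\hA$ is $W$-equivariant. If $d_\gamma(u)\neq0$ then $y_\gamma e(u)$ is sent to a unit multiple of $(E^\gamma-1)e(u)$, which is non-zero. By Theorem \ref{thm-basis}, the map extends to a homomorphism $\Theta:\hV^\beta\to\cF\rtimes W$, obtained by sending each $w\in W$ to itself. It is injective by (\ref{triang}).

No $c_\gamma(z)$ has a double pole at $t(\gamma)$. Otherwise $s_\gamma\in W_t$ would act trivially on $L_K$ but not on $\cO$, which the existence of $\xi$ forbids. Hence, for $\alpha\in\Delta$ and $u\in\beta$, there is a unit $v\in\cO$ with $c_\alpha e(u)=v\,\xi_u(\alpha)^{d_\alpha(u)}e(u)$. Now (\ref{emb}) gives
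\[e(u)(g_\alpha-q_\alpha)=\begin{cases}-v\,\Theta(e(u)\psi_\alpha)&\text{if }d_\alpha(u)=-1\,,\\ v\,\Theta(e(u)\psi_\alpha)-c_\alpha e(u)&\text{if }d_\alpha(u)\geq0\,,\end{cases}\]
and $c_\alpha e(u)\in\hA$ in the second case. So the $g_\alpha$ and the $\Theta(\psi_\alpha)$ generate the same algebra over $\hA$. The last assertion follows from Proposition \ref{prop-log}.
\end{proof}

Let $\Pi\subset L$ be a finite set such that $W\Pi$ spans $\Q\otimes L$. A \emph{multiplicity map} is a finitely supported map $m:\Pi\times K^\times\to\Z_{\geq0}$.

\begin{definition}
The cyclotomic quotients $H_m$ of $H$ and $V^\beta_m$ of $V^\beta$ are defined respectively by the relations
\[\prod_{i\in K^\times}(X^\varpi-i)^{m(\varpi,i)}=0\quad(\varpi\in\Pi)\,,\qquad\qquad y_\varpi^{m(\varpi,t(\varpi))}e(t)=0\quad(\varpi\in\Pi,\ t\in\beta)\ .\]
\end{definition}

The algebra $V^\beta_m$ is graded. The algebra $H_m$ is finite-dimensional, as we now check. For $x\in L$, let $F_x$ be the set of values $u(x)$, where $u$ runs over the weights of the finite-dimensional $\overline K\otimes H_m$-modules. It is a finite subset of $K$ if $x\in\Pi$. By Lemma \ref{lem-weights}, every element of $F_{s_\alpha x}$ lies in $F_x$, or is of the form $ac^{-\la x,\alpha^\vee\ra}$ with $a\in F_x$ and $c\in C$. So $F_x$ is a finite subset of $K$ for all $x\in W\Pi$, and there are finitely many weights. Thus $H_m$ is a finitely generated $Z$-module with finite support.

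We denote by $e_\beta$ the central idempotent of $H_m$ with $e_\beta H_m=\hZ\otimes_ZH_m$. If $K$ is algebraically closed, or if $W\Pi$ generates $L$, all weights take values in $K$ and $H_m=\bigoplus_\beta e_\beta H_m$.

\begin{theorem}\label{thm-cyc}
Assume that $\ell$ is pretty good and that some $W$-equivariant logarithm is adapted to $\Pi$. Then $e_\beta H_m\cong V^\beta_m$ for all parameters, all $m$ and all $\beta$. The assumptions hold in each of the following cases:
\begin{itemize}
\item[\emph{(1)}] $\ell$ is pretty good and $\Pi$ consists of roots;
\item[\emph{(2)}] $\ell\neq2$, the type is $B_n$, $C_n$ or $D_n$, $L=\bigoplus\Z\eps_i$ and $\Pi=\{\eps_1\}$;
\item[\emph{(3)}] $\Pi$ is arbitrary, and $\ell$ is zero or avoids a finite set depending only on the root datum and on $\Pi$.
\end{itemize}
\end{theorem}
\begin{proof}
In $\hA$, the element $(X^\varpi-i)e(t)$ is a unit of $\cO e(t)$ if $i\neq t(\varpi)$. If $i=t(\varpi)$, it is a unit multiple of $\Theta(y_\varpi e(t))$. So $\Theta$ matches the two cyclotomic ideals, and $e_\beta H_m$ is isomorphic to the completion of $V_m^\beta$. This completion is therefore finite-dimensional, hence equal to $V_m^\beta$. Cases (1) and (3) are Proposition \ref{prop-log}. In case (2) take $\xi(\eps_i)=\frac12(E^{\eps_i}-E^{-\eps_i})$.
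\end{proof}

\begin{remark}
By Remark \ref{rem-pres}, case (2) in type $D$ is the main theorem of \cite{PW2}, and our $\xi$ is a multiple of the change of variables used there. Case (1), for $L=\Z R$ and a single simple root, covers the quotients of \cite{KoL}. Some condition on $\Pi$ is needed, as $y_\varpi=0$ for $\varpi\in\ell L$.

Theorem \ref{thm-iso} also applies to many orbits in the other characteristics. For instance, in type $D_n$ with $\ell=2$, suppose that all $t(\eps_i)$ lie in a coset $aq^{2\Z}$ with $a^2\notin q^{2\Z}$. Then one can take $\xi(\eps_i)=E^{\eps_i}-1$.\hfill$\triangle$
\end{remark}

\section{The remaining characteristics}\label{sec-conv}

From now on $K$ is algebraically closed and $\ell>0$.

\subsection{Gradings}\label{sec-gr}

For a complete algebra $B=\prod B_k$ with a grading and for $\lambda\in K^\times$, let $[\lambda]$ be the automorphism acting by $\lambda^k$ on $B_k$. Suppose that $B$ is a complete Noetherian local commutative domain with residue field $K$. Then $B_k=0$ for $k<0$, since elements of negative degree are nilpotent, and $B_0=K$. So $[0]$ is also defined. By Chevalley's lemma, any given power of the maximal ideal contains $\prod_{k\geq N}B_k$ for $N$ large. An ideal is homogeneous if and only if it is stable under $K^\times$. As $K^\times$ is divisible, it acts trivially on any finite set.

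The next lemma concerns the ring $\cO$ of an arbitrary lattice.

\begin{lemma}\label{lem-H90}
Let $\sigma$ be an automorphism of $L$ with $\sigma^\ell=1$. Assume that there are $x\in L$ and $\nu\in L^\vee$, both killed by $1+\sigma+\dots+\sigma^{\ell-1}$, such that
\begin{equation}\label{pairing}
\sum_{i=0}^{\ell-1}i\,\la x,\sigma^i\nu\ra\not\equiv0\pmod\ell\ .
\end{equation}
Then no grading of $\cO$ is preserved by $\sigma$.
\end{lemma}
\begin{proof}
Let $\sigma$ act on $K((z))$ by $\sigma(z)=z/(1+z)$. Then $\sigma^i(z)=z/(1+iz)$, so this action has order $\ell$. Let $u\in1+zK[[z]]$ have norm 1. By Hilbert's Theorem 90, $u=\sigma(z^kv)/(z^kv)$ for an integer $k$ and a unit $v$. Since $\sigma(v)\equiv v$ modulo $z^2$, we get $u\equiv1-kz$. Thus the coefficient of $z$ in $u$ lies in $\mathbb{F}_\ell$.

Define a continuous homomorphism $\chi:\cO\to K[[z]]$ by
\[\chi(E^{x'})=\prod_{i=0}^{\ell-1}\sigma^i(z)^{\la x',\sigma^i\nu\ra}=\prod_{i=0}^{\ell-1}(1+iz)^{-\la x',\sigma^i\nu\ra}\qquad(x'\in L)\ .\]
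The two products agree because $\sum_i\sigma^i\nu=0$, and the first shows that $\chi$ commutes with $\sigma$.

Suppose that $\sigma$ preserves a grading. The element $E^x$ has norm 1, hence so has $\chi([\lambda]E^x)$ for every $\lambda\in K$. Let $a(\lambda)\in\mathbb{F}_\ell$ be its coefficient of $z$. The components of $E^x$ of large degree lie in $\fm^2$ and do not contribute, so $a$ is a polynomial in $\lambda$. It takes finitely many values, so it is constant. But $a(0)=0$, while $a(1)\neq0$ by (\ref{pairing}).
\end{proof}

\begin{lemma}\label{lem-sigma}
If $\ell$ is not pretty good, some $\sigma\in W$ satisfies the assumptions of Lemma \ref{lem-H90}.
\end{lemma}
\begin{proof}
The assumptions are symmetric in $L$ and $L^\vee$, because $\la\sigma^ix,\nu\ra=\la x,\sigma^{-i}\nu\ra$. We first show that, after exchanging $L$ and $L^\vee$ if necessary, there are a subsystem $R'$ of type $A_{\ell-1}\times\dots\times A_{\ell-1}$ and an element $x\in L\cap\Q R'$ not in $\Z R'$.

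$\bullet$ Let $\ell$ be bad. Then $R$ contains a subsystem $B_2$, $D_4$ or $G_2$ if $\ell=2$, a subsystem $G_2$, $F_4$ or $E_6$ if $\ell=3$, and $E_8$ if $\ell=5$. Remove from its extended Dynkin diagram a node with coefficient $\ell$ in the highest root. We obtain respectively $2A_1$, $4A_1$, $2A_1$, $A_2$, $2A_2$, $3A_2$ and $2A_4$, with a root lattice of index $\ell$.

$\bullet$ Let $\ell$ not be bad. We may assume that $L/\Z R$ has $\ell$-torsion. So there is $x\in L$ with $\ell x=\sum_{\alpha\in\Delta}n_\alpha\alpha$, where $0\leq n_\alpha<\ell$ and not all $n_\alpha$ are zero. The vector $(n_\alpha)$ is in the kernel of the Cartan matrix modulo $\ell$. As $\ell$ is not bad, only components $A_{n-1}$ with $\ell\mid n$ contribute to this kernel, each by the line spanned by $(1,2,\dots,n-1)$. So the support of $(n_\alpha)$ is the base of a subsystem $R'$ as required.

Let $\sigma$ be a Coxeter element of $R'$. It has order $\ell$ and fixes no non-zero vector of $\Q R'$, so $\sum_i\sigma^i$ kills $\Q R'$ and $\Q R'^\vee$. On some component of $R'$, the projection of $x$ is a weight outside the root lattice. Take coordinates $\eps_i$, $i\in\Z/\ell$, on this component, with $\sigma\eps_i=\eps_{i+1}$. The weight is represented by $\sum a_i\eps_i$, with integers $a_i$ such that $\ell\nmid\sum a_i$. For $\nu=(\eps_0-\eps_1)^\vee$, the sum in (\ref{pairing}) is $\sum i(a_i-a_{i+1})\equiv\sum a_i$.
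\end{proof}

\begin{theorem}\label{thm-nograding}
If $\ell$ is not pretty good then, whatever the parameters, $\hH^{\{1\}}$ has no grading for which $\hA$ is homogeneous.
\end{theorem}
\begin{proof}
Here $\hA=\cO$. For such a grading, the automorphisms $[\lambda]$ preserve $\cO$ and the centre $\cO^W$. So they normalise the Galois group $W$, and they centralise it since $K^\times$ is divisible. Thus $W$ preserves a grading of $\cO$, contrary to the two lemmas.
\end{proof}

\subsection{Isomorphisms of abstract algebras}

Let $\Omega\supset K$ be algebraically closed. We say that a finite-dimensional simple module over $\Omega\otimes B$ \emph{lies over} the prime ideal $\fp$ of the centre of $B$ if $\fp$ is its annihilator there.

\begin{lemma}\label{lem-small}
Let $N$ be a simple $\Omega\otimes\hH^\beta$-module lying over $\fp\subset\hZ$.
\begin{itemize}
\item[\emph{(i)}] If $\dim N=1$ then $\hgt\fp\geq|\Delta|$.
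\item[\emph{(ii)}] If $\hgt\fp=1$ then $\dim N\geq|W|/2$.
\item[\emph{(iii)}] Assume that $\beta=\{1\}$ and that no coroot vanishes in $L_K^\vee$. If $\hgt\fp=1$ and $\dim N<|W|$, then $\fp$ lies under the radical of $(E^\gamma-1)$ for a root $\gamma$ with $d_\gamma(1)\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
A common eigenvector of $\hA$ gives $t\in\beta$ and a homomorphism $\chi:\cO\to\Omega$, whose kernel $\fq$ has the same height as $\fp$. The corresponding weight is $u(x)=t(x)\chi(E^x)$. Let $L'=\{x\in L\mid u(x)\in K\}$. This is a saturated sublattice, since $K$ is algebraically closed. If $x\in L'$ then $\fq$ contains $E^x-a$ for some $a\in K$, and $a=1$ because $\fq\subset\fm$. Hence $\rk L'\leq\hgt\fq=\hgt\fp$.

(i) By Lemma \ref{lem-weights}, $u(\alpha)\in C$ for all $\alpha\in\Delta$, so $\Delta\subset L'$.

(ii) The lattice $L'$ contains at most one positive root. If $wu=u$ then $(1-w)L\subset L'$, so $w$ is trivial or is the reflection in this root. If $L'$ contains no root, Lemma \ref{lem-weights} shows that all $wu$ are weights, and $\dim N\geq|W|$. Otherwise let $\gamma\in L'$ be the positive root, and let $w\gamma>0$. Apply Lemma \ref{lem-weights} along a reduced expression of $w$. It only requires that $u(\rho)\notin C$ for the positive roots $\rho$ with $w\rho<0$, and these are not in $L'$. So $\dim N_{wu}=\dim N_u$. These $|W|/2$ weights $wu$ are distinct.

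(iii) There is now a positive root $\gamma\in L'$, we have $E^\gamma-1\in\fq$, and the spaces $N_{wu}$ above have dimension 1. Choose $w$ such that $\alpha=w\gamma$ is simple, and put $u'=wu$. Then $u'(\alpha)=1$ and $s_\alpha u'=u'$. So $N_{u'}$ is a generalised eigenspace of $A^{s_\alpha}$, and is stable under $g_\alpha$. By (\ref{rel-H}), the element $(q_\alpha-c_\alpha)(X^x-X^{s_\alpha x})$ of $A$ vanishes at $u'$ for all $x$. If $c_\alpha(z)$ had a pole at 1, the pole would be simple, and this value would be a non-zero multiple of $\la x,\alpha^\vee\ra$. Hence $d_\gamma(1)\geq0$.
\end{proof}

We need two classical results. The first is Hochster's theorem \cite{Ho}: a regular Noetherian ring containing a field is a direct summand, as a module over itself, of every module-finite extension ring. For the second, put $D=\prod_{\gamma>0}y_\gamma$ and consider the operator $\partial(f)=\sum_{w\in W}w(f/D)$, which preserves $S_\Z$. The \emph{torsion index} is the positive generator of $\partial(S_\Z)\cap\Z$. By Demazure \cite{Dem}, it is divisible by $\ell$ in each of the following cases:
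\begin{itemize}
\item $L^\vee/\Z R^\vee$ has $\ell$-torsion;
\item $\ell=2$ and $R$ has a component $D_n$ ($n\geq4$) or $E_n$;
\item $\ell=3$ and $R$ has a component $E_n$ or $F_4$, or $\ell=5$ and $R$ has a component $E_8$.
\end{itemize}

\begin{theorem}\label{thm-noiso}
Fix any parameters. If $\hH^\beta\cong\hV^\beta$ for every orbit $\beta$, then $\ell$ is pretty good.
\end{theorem}
\begin{proof}
For $\alpha\in\Delta$, let $z_\alpha\in K^\times$ be a zero of $c_\alpha(z)$ if this function is not constant, and let $z_\alpha=1$ otherwise. Such a zero exists because $c_\alpha(z)$ is finite and non-zero at $0$ and $\infty$. If $t(\alpha)=z_\alpha$, then
\begin{equation}\label{goodt}
e(t)\psi_\alpha=e(t)y_\alpha^ds_\alpha\ \text{ with }d\geq1\,,\qquad\text{or}\qquad e(t)\psi_\alpha=e(t)s_\alpha\ \text{ with }s_\alpha t=t\ .
\end{equation}
The values of $t$ on $\Delta$ can be prescribed freely, as $K^\times$ is divisible.

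\vskip .1cm\noindent
\textbf{Step 1. The group $L/\Z R$ has no $\ell$-torsion.} Choose $t$ with $t(\alpha)=z_\alpha$ for all $\alpha\in\Delta$, and let $\beta=Wt$. Let $I\subset\hS$ be the prime ideal generated by the $y_\alpha$, $\alpha\in\Delta$. By (\ref{goodt}), $Ie(t)\oplus\bigoplus_{u\neq t}\hS e(u)$ is a submodule of the polynomial representation, and each $\psi_\alpha$ acts by $0$ or $1$ on the quotient. We obtain a surjective homomorphism $\hH^\beta\cong\hV^\beta\to\hS/I$. It gives a one-dimensional module lying over a prime $\fp$ with $\dim\hZ/\fp=\dim\hS/I$, that is, with $\hgt\fp=\hgt I$. By Lemma \ref{lem-small}(i), $\Delta$ is linearly independent in $L_K$, as required. In particular no root vanishes in $L_K$.

\vskip .1cm\noindent
\textbf{Step 2. The group $W$ acts faithfully on $L_K$.} Let $F=\Frac(\hS)$. By Step 1 and (\ref{triang}), $\hV^{\{1\}}$ embeds in $F\rtimes W$, which is a central localisation of it. So $F\rtimes W$ is prime. If the kernel $W_0$ of the action were not trivial, $\sum_{w\in W_0}w$ would be a non-zero central zero divisor, which is impossible.

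It follows that no coroot vanishes in $L_K^\vee$. So $\hS$ is free over $\hS^{s_\gamma}$ with basis $\{1,y_x\}$, for any root $\gamma$ and any $x$ with $\ell\nmid\la x,\gamma^\vee\ra$. It also follows that $R$ has no component $G_2$ if $\ell=2$, since the root lattice of such a component is a direct factor of $L$ on which the longest element acts by $-1$.

\vskip .1cm\noindent
\textbf{Step 3. There are no $\alpha,\gamma\in\Delta$ with $\la\gamma,\alpha^\vee\ra=-\ell$.} Suppose otherwise, and put $J=\{\alpha,\gamma\}$, so that $|W_J|\geq8$. Choose $t$ with $t(\alpha)=1$ and $t(\gamma)=z_\gamma$, and let $\beta=Wt$. Let $\hV_J$ be the subalgebra of $\hV^\beta$ generated by $\hP$, $\psi_\alpha$ and $\psi_\gamma$.

The reflection $s_\alpha$ fixes $t$, and it fixes $y_\gamma$ in $S$. With (\ref{goodt}), this shows that $M=(\hS/y_\gamma\hS)e(t)$ is a quotient of $\hP$ as a $\hV_J$-module. The action is linear over $\hS^{s_\alpha}$. Let $\Omega$ be an algebraic closure of the fraction field of the image of $\hS^{s_\alpha}$ in $M$. Then $M_\Omega=M\otimes_{\hS^{s_\alpha}}\Omega$ has dimension 1 or 2.

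By Theorem \ref{thm-basis}, $\hV^\beta$ is a free left $\hV_J$-module of rank $[W:W_J]$. So $\Hom_{\hV_J}(\hV^\beta,M_\Omega)$ is a non-zero $\Omega\otimes\hV^\beta$-module of dimension at most $|W|/4$. The central subring $\hS^W$ acts on it by scalars, with a kernel of height 1. The centre of $\hV^\beta$ is finite over $\hS^W$ and isomorphic to $\hZ$. So a simple submodule lies over a prime of height 1, contrary to Lemma \ref{lem-small}(ii).

We deduce that distinct positive roots are not proportional in $L_K$. Indeed, two such roots are conjugate into some $R_J$ with $|J|=2$. Their determinant in the basis $J$ is $\pm1$, or $\pm2$ in type $B_2$ or $G_2$, or $\pm3$ in type $G_2$. By Steps 2 and 3 it is prime to $\ell$, and $J$ is independent in $L_K$ by Step 1.

\vskip .1cm\noindent
\textbf{Step 4. The torsion index is prime to $\ell$.} Take $\beta=\{1\}$ and write $\hV=\hV^{\{1\}}$. Its centre is $\hS^W$, so the isomorphism identifies $\hS^W$ with $\cO^W$. By Weyl's formulas, the map
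\[\pi(f)=\sum_{w\in W}w\Bigl(f\prod_{\gamma>0}(1-E^{-\gamma})^{-1}\Bigr)\]
is an $\cO^W$-linear map $\cO\to\cO^W$ with $\pi(1)=1$. By Hochster's theorem, the finite extension $\cO\subset\cO\otimes_{\cO^W}\hS$ has an $\cO$-linear retraction. Composing with $\pi$, we get an $\hS^W$-linear map $\rho:\hS\to\hS^W$ with $\rho(1)=1$. The extension $F/F^W$ is Galois with group $W$, so there is $a\in F$ such that $\rho(f)=\sum_ww(af)$. In other words $a$ lies in the inverse different, and $\rho=\sum_ww(a)w$ in $F\rtimes W$. We claim that $aD\in\hS$. This gives $\partial(aD)=1$, which proves Step 4.

Call a height one prime $\fp$ of the centre \emph{small} if a simple module of dimension less than $|W|$ lies over it. Let $k$ be the number of $W$-orbits of roots $\gamma$ with $d_\gamma(1)\geq0$. By Lemma \ref{lem-small}(iii), there are at most $k$ small primes.

Let $d_\gamma(1)\geq0$, let $\fp$ be the prime under $(y_\gamma)$, and let $I_\gamma\ni s_\gamma$ be the inertia group of $(y_\gamma)$. Since positive roots are pairwise non-proportional, the denominators allowed by Theorem \ref{thm-basis} are units in $\hS_\fp$. So $\hV\subset\hS_\fp\rtimes W$. Let $\hS_\fp\rtimes I_\gamma$ act on the algebraic closure of $\Frac(\hS/y_\gamma\hS)$, with $I_\gamma$ acting trivially. By induction to $\hS_\fp\rtimes W$ we obtain a module of dimension $[W:I_\gamma]$. Thus $\fp$ is small, and $I_\gamma=\{1,s_\gamma\}$ by Lemma \ref{lem-small}(ii). Different orbits of roots give different primes, so we have found all the small primes.

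We now check the claim at each height one prime $\fq$ of $\hS$. Let $\fp$ be the prime under $\fq$.

$\bullet$ If $\fp$ is small, then $\fq=(y_\gamma)$ with inertia group $\{1,s_\gamma\}$. So the different of $\hS$ over $\hS^W$ agrees at $\fq$ with its different over $\hS^{s_\gamma}$. By Step 2, this is generated by $y_x-s_\gamma(y_x)$, that is, by $y_\gamma$. Hence $aD$ is regular at $\fq$.

$\bullet$ If $\fp$ is not small, consider $\hS_\fp$, which is free of rank $|W|$ over the discrete valuation ring $(\hS^W)_\fp$. Its geometric fibre at $\fp$ is a simple $\hV$-module. By Burnside's theorem and Nakayama's lemma, $\hV_\fp$ is the full endomorphism ring of $\hS_\fp$. So $\rho\in\hV_\fp$, and $aD$ is regular at $\fq$ by Theorem \ref{thm-basis}.

\vskip .1cm
To conclude, Steps 2 and 3 exclude the components $B_n$, $C_n$, $F_4$, $G_2$ for $\ell=2$, and $G_2$ for $\ell=3$. Step 4 and Demazure's theorem exclude the other bad primes, and the $\ell$-torsion of $L^\vee/\Z R^\vee$. With Step 1, this means that $\ell$ is pretty good.
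\end{proof}

We say that a property holds \emph{for large multiplicities} on $\beta$ if it holds whenever all the integers $m(\varpi,t(\varpi))$, $\varpi\in\Pi$, $t\in\beta$, are large enough.

\begin{corollary}\label{cor-cyc}
If $\ell$ is not pretty good, there is an orbit $\beta$ such that, for any $\Pi$, the algebras $e_\beta H_m$ and $V_m^\beta$ are not isomorphic for large multiplicities.
\end{corollary}
\begin{proof}
Choose $\beta$ with $\hH^\beta\not\cong\hV^\beta$. Let $B_N$ and $B'_N$ be the quotients of these algebras by the $N$-th powers of their radicals. They are finite-dimensional, with inverse limits $\hH^\beta$ and $\hV^\beta$. Suppose that $B_N\cong B'_N$ for all $N$. The isomorphisms $B_N\to B_N'$ form a torsor under the algebraic group $\Aut(B_N)$. Those which lift to a given level $N'>N$ form a coset of a closed subgroup, and these cosets stabilise as $N'$ grows. So there is a compatible system of isomorphisms, a contradiction. Hence $B_N\not\cong B_N'$ for some $N$.

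For large multiplicities, both cyclotomic ideals lie in the $N$-th powers of the radicals. If $V_m^\beta$ were isomorphic to $e_\beta H_m$, it would be finite-dimensional, hence equal to its completion, and we would get $B_N\cong B'_N$.
\end{proof}

\section{Cyclotomic quotients of type $D$ in characteristic 2}\label{sec-D}

We take the root datum of \cite{PW2}, namely $L=\bigoplus_{i=1}^n\Z\eps_i$ and $R=\{\pm\eps_i\pm\eps_j\mid i\neq j\}$, with $\Pi=\{\eps_1\}$ and a single parameter $q\neq1$. Let $\ell=2$. We write $t=(t(\eps_1),\dots,t(\eps_n))$ and $E_i=E^{\eps_i}$.

Here $L/\Z R\cong\Z/2$. By Step 1 above and the proof of Corollary \ref{cor-cyc}, the isomorphism of \cite{PW2} fails for every $n\geq2$, at the orbit of $(1,q^2,\dots,q^{2n-2})$. For $n\geq4$ much more is true. Choose $a_5,\dots,a_n\in K^\times$ such that the $a_j^{\pm1}$ are pairwise distinct and different from $q^{\pm1}$ and $q^{\pm3}$.

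\begin{theorem}\label{thm-D}
Let $n\geq4$, and let $\beta$ be the orbit of $t=(q,q,q^3,q^3,a_5,\dots,a_n)$.
\begin{itemize}
\item[\emph{(i)}] No algebra Morita equivalent to $\hH^\beta$ has a grading.
\item[\emph{(ii)}] For large multiplicities, $e_\beta H_m$ has no $\Z$-grading for which the image of $\fz$ lies in the sum of the components of positive degree.
\end{itemize}
\end{theorem}

The gradings given by Theorem \ref{thm-cyc} do place the image of $\fz$ in positive degrees.

\begin{proof}
(i) Suppose that such a grading exists. It restricts to a grading of the centre $\hZ=\cO^{W_t}$. We shall recover from it a grading forbidden by Lemma \ref{lem-H90}.

\vskip .1cm\noindent
\textbf{Step 1. Two homogeneous primes.} The algebra $\hH^\beta$ is generically a matrix algebra, so it fails to be Azumaya at only finitely many height one primes of $\hZ$. This set is a Morita invariant, so $K^\times$ permutes it, and its elements are homogeneous.

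Let $\gamma$ be a root with $t(\gamma)=q^2$, and let $\fp=\hZ\cap(E^\gamma-1)\cO$. We claim that $\fp$ is in this set. Choose $w$ such that $\alpha=w\gamma$ is simple. Then $c_\alpha$ has a zero at the prime $(E^\alpha-1)$ of $\cO e(wt)$, which lies over $\fp$. If $\hH^\beta_\fp$ were Azumaya, it would be a maximal order, hence equal to $\End_{\hZ_\fp}(\hA_\fp)$. It would then contain $s_\alpha=1+c_\alpha^{-1}(g_\alpha-q)$. This is impossible, since the $g_w$ form a basis over $\hA_\fp$.

Taking $\gamma=\eps_3-\eps_1$ and $\gamma=\eps_1+\eps_2$, we find that
\[\fp_1=\hZ\cap(E_3-E_1)\cO\qquad\text{and}\qquad\fp_2=\hZ\cap(E_1E_2-1)\cO\]
are homogeneous.

\vskip .1cm\noindent
\textbf{Step 2. Normalisation.} In characteristic 2, none of $q^2$, $q^4$ equals 1. So $W_t$ is generated by the transpositions $(12)$ and $(34)$, together with the simultaneous change of sign of $\eps_3$ and $\eps_4$ if $q^3=1$. In both cases, only the identity of $W_t$ fixes $\pm(\eps_3-\eps_1)$. So the prime $(E_3-E_1)$ has trivial decomposition group, and the regular ring $\cO_1=\cO/(E_3-E_1)$ is the normalisation of $\hZ/\fp_1$. The normalisation of a finitely generated graded domain is graded, and normalisation commutes with completion. Hence the grading of $\hZ/\fp_1$ extends to $\cO_1$.

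\vskip .1cm\noindent
\textbf{Step 3. The conductor.} Let $\fq=(E_4-E_2)\subset\cO_1$ and
\[\cO_2=\cO_1/\fq=K[[E_1-1,\,E_2-1,\,E_5-1,\dots,E_n-1]]\ .\]
The element $(12)(34)\in W_t$ induces on $\cO_2$ the involution $\sigma$ exchanging $E_1$ and $E_2$. The image of $\hZ$ in $\cO_2$ is fixed by $\sigma$, and it contains $E_1+E_2$, $E_1E_2$ and the $E_j$ for $j\geq5$. So it is $\cO_2^\sigma$. In particular, the normalisation map is not an isomorphism at $\fq$. Thus the height one prime $\fq$ is minimal over the conductor of $\hZ/\fp_1\subset\cO_1$, which is homogeneous. It follows that $\fq$ is homogeneous. So $\cO_2$ is graded, and $\cO_2^\sigma$ is a homogeneous subring. Each $[\lambda]$ normalises the Galois group $\{1,\sigma\}$, so $\sigma$ preserves the grading.

\vskip .1cm\noindent
\textbf{Step 4. Conclusion.} The element $E_1E_2-1$ is $W_t$-invariant, so it generates $\fp_2$. Hence $\cO_2/(E_1E_2-1)$ has a grading preserved by $\sigma$. This is the ring $\cO$ of the lattice $\Z\eps_1\oplus\bigoplus_{j\geq5}\Z\eps_j$, on which $\sigma$ changes the sign of $\eps_1$ and fixes the other $\eps_j$. This contradicts Lemma \ref{lem-H90}, applied to $x=\eps_1$ and to the dual basis vector $\nu$.

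\vskip .2cm
(ii) Let $B=\hH^\beta$, with radical $\mathfrak{r}$. By Chevalley's lemma there is $N_0\geq2$ with $\mathfrak{r}^{N_0}\cap\hZ\subset\fz^2$. The images of $\Aut(B/\mathfrak{r}^{N'})$ in $\Aut(B/\mathfrak{r}^N)$ stabilise, as $N'$ grows, to a closed subgroup $G_N$. The maps $G_{N+1}\to G_N$ are surjective. For $N\geq2$, every cocharacter of $G_N$ lifts to $G_{N+1}$. Indeed, a maximal torus of $G_N$ is the image of a maximal torus of $G_{N+1}$. The map between these tori is an isomorphism, because the weights of $B/\mathfrak{r}^{N+1}$ are sums of weights of $B/\mathfrak{r}^2$.

Suppose that a grading as in (ii) exists, for multiplicities so large that the cyclotomic ideal lies in $\mathfrak{r}^{N'}$, where $\Aut(B/\mathfrak{r}^{N'})$ has image $G_{N_0}$. The radical of a finite-dimensional graded algebra is homogeneous, so we get a cocharacter of $G_{N_0}$. Lifting it successively gives compatible gradings of all the $B/\mathfrak{r}^N$, and an action of $K^\times$ on $B$. This action preserves $\hZ$ and $\fz$. Its weights on $\fz/\fz^2$ are positive, by the choice of $N_0$. Since $B$ is finite over $\hZ$, its weight spaces are finite-dimensional and its weights are bounded below. So $B$ has a grading, contrary to (i).
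\end{proof}

\begin{remark}\label{rem-dihedral}
An analogue of Theorem \ref{thm-D} cannot hold for every root datum for which $\ell$ is not pretty good. Take $SL_2$, $\ell=2$ and $q=1$. Then $H$ is the group algebra of the infinite dihedral group, and $\hH^{\{1\}}=K\la\!\la a,b\ra\!\ra/(a^2,b^2)$ is graded. The other completions are matrix algebras over a power series ring. By Theorem \ref{thm-nograding}, no grading of $\hH^{\{1\}}$ makes $\hA$ homogeneous. So this requirement cannot be removed from condition (c) of the main theorem.\hfill$\triangle$
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} P. Achar, S. Riche, \emph{Modular perverse sheaves on flag varieties I: tilting and parity sheaves}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016); arXiv:1401.7245.

\bibitem{BR} R. Bezrukavnikov, S. Riche, \emph{On two modular geometric realizations of an affine Hecke algebra}, arXiv:2402.08281.

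\bibitem{BK} J. Brundan, A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009).

\bibitem{Dem} M. Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. 21 (1973).

\bibitem{Den} R. Denomme, \emph{Affine Hecke algebras and quiver Hecke algebras}, arXiv:1311.3745.

\bibitem{GKV} V. Ginzburg, M. Kapranov, E. Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. 128 (1997).

\bibitem{He} S. Herpel, \emph{On the smoothness of centralizers in reductive groups}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{Ho} M. Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. 51 (1973).

\bibitem{KL} M. Khovanov, A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009).

\bibitem{KoL} F. Kong, Z.-W. Li, \emph{The cyclotomic non-degenerate Hecke algebras of arbitrary Weyl groups}, arXiv:2608.22016.

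\bibitem{Li} Z.-W. Li, \emph{Quiver Demazure algebras I: Residue descent, finite quotients, and PBW bases}, arXiv:2610.08431.

\bibitem{Liu} W. Liu, \emph{Knizhnik--Zamolodchikov functor for degenerate double affine Hecke algebras: algebraic theory}, Represent. Theory 26 (2022).

\bibitem{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

\bibitem{PR} L. Poulain d'Andecy, S. Rostam, \emph{Morita equivalences for cyclotomic Hecke algebras of type B and D}, arXiv:1903.01580.

\bibitem{PW1} L. Poulain d'Andecy, R. Walker, \emph{Affine Hecke algebras and generalisations of quiver Hecke algebras for type B}, arXiv:1712.05592.

\bibitem{PW2} L. Poulain d'Andecy, R. Walker, \emph{Affine Hecke algebras of type D and generalisations of quiver Hecke algebras}, arXiv:1901.09978.

\bibitem{Rou} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

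\bibitem{Sa} J. Sauter, \emph{Generalized quiver Hecke algebras}, arXiv:1306.3892.

\bibitem{SVV} P. Shan, M. Varagnolo, E. Vasserot, \emph{Canonical bases and affine Hecke algebras of type D}, Adv. Math. 227 (2011).

\bibitem{VV} M. Varagnolo, E. Vasserot, \emph{Canonical bases and affine Hecke algebras of type B}, Invent. Math. 185 (2011).

\bibitem{We} B. Webster, \emph{On graded presentations of Hecke algebras and their generalizations}, Algebr. Comb. 3 (2020).

\end{thebibliography}

\end{document}
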